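\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\desc}{\operatorname{desc}}

\title{\large\bf EDGE-INDEPENDENT SPANNING TREES\\ BEYOND THE TREE-PACKING BOUND}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Itai and Rodeh conjectured that a $k$-edge-connected graph has $k$ edge-independent spanning trees at every root. For general $k$, tree packing supplies $\lfloor k/2\rfloor$. We show that a $k$-edge-connected multigraph on $n$ vertices has at least $0.697k$ such trees once $k\geq C\log n$. We also prove the fractional form of the conjecture, which gives $k-c_n$ trees with $c_n$ depending only on $n$. With no restriction on $n$, we obtain $\lfloor k/2\rfloor+1$ trees for every $k\geq2$.
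\end{abstract}

\section{Introduction}

Spanning trees of a graph $G$ are \textit{edge-independent with root $r$} if, for every vertex $v$, the paths from $v$ to $r$ in these trees are pairwise edge-disjoint. Graphs may have parallel edges, and $n\geq2$ denotes the number of vertices.

The Edge-Independent Tree Conjecture of Itai and Rodeh~\cite{IR} asserts that a $k$-edge-connected graph has $k$ such trees for every choice of $r$. Edge-disjoint trees are edge-independent, so the theorem of Nash-Williams~\cite{NW61} and Tutte~\cite{Tutte} provides $\lfloor k/2\rfloor$ of them. We improve the constant $1/2$ as soon as the connectivity is logarithmic.

\begin{theorem}\label{thmLog}
There is a constant $C$ such that, if $G$ is $k$-edge-connected, $k\geq C\log n$ and $r\in V(G)$, then $G$ has at least $0.697k$ edge-independent spanning trees rooted at $r$.
\end{theorem}

For fixed $n$ we obtain the conjectured constant $1$. Write $mG$ for the graph in which each edge of $G$ is replaced by $m$ parallel copies.

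\begin{theorem}\label{thmAsym}
For every $n$ there are positive integers $m_n$ and $c_n$ such that the following hold for every $k$, every $k$-edge-connected graph $G$ on $n$ vertices, and every $r\in V(G)$.
\begin{enumerate}[label=(\roman*)]
\item The graph $m_nG$ has $m_nk$ edge-independent spanning trees rooted at $r$.
\item The graph $G$ has at least $k-c_n$ edge-independent spanning trees rooted at $r$.
\end{enumerate}
\end{theorem}

Finally, the tree-packing bound can be exceeded however large $n$ is.

\begin{theorem}\label{thmPlus}
If $k\geq2$, $G$ is $k$-edge-connected and $r\in V(G)$, then $G$ has $\lfloor k/2\rfloor+1$ edge-independent spanning trees rooted at $r$.
\end{theorem}

Earlier work has treated one value of $k$ at a time. Itai and Rodeh~\cite{IR} settled $k=2$. The case $k=3$ is due to Gopalan and Ramasubramanian~\cite{GR}, with another proof by Schlipf and Schmidt~\cite{SS}. Hoyer and Thomas~\cite{HT} settled $k=4$, and the case $k=5$ appears in a conference paper of Ali and Lee~\cite{AL}. For $k\geq10$ we know of no earlier general bound above $\lfloor k/2\rfloor$. The companion conjecture on internally disjoint paths in $k$-connected graphs is known for $k\leq4$~\cite{IR,CM,ZI,CLY}, and there is recent progress for random and pseudorandom graphs~\cite{DFKPY}. We do not prove either conjecture in full.

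For Theorem~\ref{thmLog} we pack $4$-edge-connected subgraphs and apply the theorem of Hoyer and Thomas to each. The subgraphs are built from the maximum-entropy random trees of Asadpour et al.~\cite{AGMOS}. Repairing a union of such trees along fundamental cuts is an idea of Karlin, Klein, Oveis Gharan and Zhang~\cite{KKOZ}, and our parity step follows Wolsey's analysis~\cite{Wolsey} of the Christofides algorithm. Theorem~\ref{thmAsym} rests on a coupling of random arborescences, which we derive from Wilson's cycle popping~\cite{Wilson}. Theorem~\ref{thmPlus} follows~\cite{SS,HT} in carrying an order on the edges through a splitting-off induction.

\section{Three Structures}

Throughout, $G$ is a connected graph with root $r$. Loops play no role and may be deleted. We identify a spanning subgraph with its edge set. A \textit{cut} is the set of edges between a nonempty proper vertex set and its complement. For real $\kappa$, a graph is \textit{$\kappa$-edge-connected} if every cut has at least $\kappa$ edges. If $T$ is a spanning tree and $f\in T$, the \textit{fundamental cut} $Q(T,f)$ is the cut of $G$ between the components of $T-f$. Logarithms are natural, with base $\ee$.

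Each of our theorems comes from its own structure. The first is a packing of $4$-edge-connected subgraphs. The other two need definitions.

An \textit{arborescence} is a spanning tree directed towards $r$. For an arborescence $A$, let $\desc_A(u)$ be the set of vertices whose path to $r$ in $A$ contains $u$.

\begin{definition*}
A pair $\{A,A'\}$ of arborescences is \textit{compatible at} an edge $f=uv$ if $A$ uses $f$ from $u$ to $v$, $A'$ uses $f$ from $v$ to $u$, and $\desc_A(u)\cap\desc_{A'}(v)=\emptyset$.

A \textit{fractional family of size $k$} consists of a number $p_A\geq0$ for each arborescence $A$, and a number $q_{f,P}\geq0$ for each edge $f$ and each pair $P$ compatible at $f$, such that:
\begin{enumerate}[label=(F\arabic*)]
\item $\sum_Ap_A=k$;
\item $\sum_{P\ni A}q_{f,P}\leq p_A$ for all $f$ and $A$;
\item $\sum_{A\ni f}p_A-\sum_Pq_{f,P}\leq1$ for all $f$.
\end{enumerate}
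\end{definition*}

\begin{definition*}
An \textit{$s$-timetable} consists of a function $\tau:E(G)\to\mathbb R$ and, for each $v\neq r$, non-loop edges $e_0(v),e_1(v),\ldots,e_s(v)$ incident with $v$, such that:
\begin{enumerate}[label=(T\arabic*)]
\item the edges $e_i(v)$, over all $i\geq1$ and all $v\neq r$, are distinct;
\item $\tau(e_0(v))<\tau(e_i(v))$ for all $i\geq1$;
\item if the other end of $e_i(v)$ is $w\neq r$, then $\tau(e_i(w))<\tau(e_i(v))$ when $i=0$, and $\tau(e_i(w))>\tau(e_i(v))$ when $i\geq1$.
\end{enumerate}
We call $\tau(f)$ the \textit{time} of $f$. We call $e_0(v)$ the \textit{low edge} of $v$, and for $i\geq1$ we call $e_i(v)$ its \textit{high edge of color $i$}.
\end{definition*}

Theorems~\ref{thmLog}, \ref{thmAsym} and~\ref{thmPlus} will be deduced from the next three statements, respectively.

\begin{theorem}\label{thmPack}
For every $\varepsilon>0$ there is $C$ such that every $k$-edge-connected graph with $k\geq C\log n$ has at least $k/(5+2/\ee+\varepsilon)$ edge-disjoint $4$-edge-connected spanning subgraphs.
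\end{theorem}

\begin{theorem}\label{thmFrac}
Every $k$-edge-connected graph has a fractional family of size $k$ at every root.
\end{theorem}

\begin{theorem}\label{thmTime}
For $s\geq1$, every $2s$-edge-connected graph has an $s$-timetable at every root.
\end{theorem}

\section{Preliminary Results}

We first turn fractional families and timetables into trees.

\begin{lemma}\label{lmaFrac}
If $G$ has a fractional family of integer size $k$, then for some $m\geq1$ the graph $mG$ has $mk$ edge-independent spanning trees rooted at $r$.
\end{lemma}

\begin{proof}
The system (F1)--(F3) has integer coefficients, so it has a rational solution. Let $m$ be a common denominator, and take $mp_A$ copies of each arborescence $A$. Fix an edge $f$. By (F2), we can form disjoint couples among these $mk$ trees, with $mq_{f,P}$ couples of type $P$ for each $P$. Give one copy of $f$ to each couple, and one to each remaining tree that uses $f$. By (F3), $m$ copies suffice.

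Do this for every edge. If the paths from a vertex $z$ in two trees shared a copy of $f=uv$, those trees would form a couple at $f$, and $z$ would lie in $\desc_A(u)\cap\desc_{A'}(v)$. This set is empty.
\end{proof}

\begin{lemma}\label{lmaTime}
A graph with an $s$-timetable has $s+1$ edge-independent spanning trees rooted at $r$.
\end{lemma}

\begin{proof}
By (T3), time is strictly monotone as we follow the edges $e_i(\cdot)$, so these edges form an arborescence $T_i$. By (T1), the trees $T_1,\ldots,T_s$ are edge-disjoint. Times on the path from $v$ in $T_0$ are at most $\tau(e_0(v))$, and those on the path in $T_i$ with $i\geq1$ are at least $\tau(e_i(v))$. These paths are edge-disjoint by (T2).
\end{proof}

The remaining lemmas are standard probabilistic tools. Let $\mathcal F$ be a family of subsets of a finite set whose elements have positive weights $\omega_a$. An \textit{$\omega$-random} member of $\mathcal F$ equals $F$ with probability proportional to $\prod_{a\in F}\omega_a$. The next lemma is the usual maximum-entropy principle~\cite{AGMOS}, proved by the regularization also used in~\cite{OpenAI}.

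\begin{lemma}\label{lmaWeights}
If $x$ is a convex combination of indicator vectors of members of $\mathcal F$ and $\varepsilon>0$, then for some positive weights $\omega$ the $\omega$-random member $F$ satisfies $|\PP(a\in F)-x_a|\leq\varepsilon$ for all $a$.
\end{lemma}

\begin{proof}
Put $h(w)=\log\sum_{F\in\mathcal F}\exp(\sum_{a\in F}w_a)-w\cdot x$. The hypothesis on $x$ gives $h\geq0$. For $\gamma>0$, let $w$ minimize $h(w)+\gamma\|w\|^2$. Then $\gamma\|w\|^2\leq h(0)$, so $\|\nabla h(w)\|=2\gamma\|w\|\leq2\sqrt{\gamma h(0)}$. With $\omega_a=\exp(w_a)$, the coordinates of $\nabla h(w)$ are $\PP(a\in F)-x_a$. Take $\gamma$ small.
\end{proof}

A \textit{Bernoulli sum} is a random variable distributed as a sum of independent $\{0,1\}$-valued variables. A Bernoulli sum $W$ of mean $\mu$ satisfies the Chernoff bounds
\begin{equation}\label{eqChernoff}
\E\,\ee^W\leq\ee^{2\mu},\qquad \PP(|W-\mu|\geq\eta\mu)\leq2\ee^{-\eta^2\mu/3}\quad(0<\eta<1).
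\end{equation}
For a function $\chi$ on edges, we write $\chi(S)=\sum_{f\in S}\chi(f)$.

\begin{lemma}\label{lmaTree}
Let $\ell\geq2$ be an integer and let $G$ be $\ell$-edge-connected. There are a random spanning tree $T$ and a random edge set $B$ such that, with $\chi=\mathbf 1_T+\mathbf 1_B$:
\begin{enumerate}[label=(\alph*)]
\item $\E\chi(f)=2/\ell$ for every edge $f$;
\item $\chi(S)$ is a Bernoulli sum for every edge set $S$;
\item $\PP(|(T\cup B)\cap Q|=1)\leq1/\ee+2/\ell$ for every cut $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $2G$ has $\ell$ edge-disjoint spanning trees~\cite{NW61,Tutte}. Their average is a convex combination $x$ of spanning trees of $G$ with $x_f\leq2/\ell$.

Consider an $\omega$-random spanning tree $T$. Let $L$ and $L_S$ be the weighted Laplacians of $G$ and $S$, with the row and column of $r$ deleted. By the matrix-tree theorem,
\[
\E\,t^{|T\cap S|}=\frac{\det(L+(t-1)L_S)}{\det L}=\prod_{i=1}^{n-1}(1-\lambda_i+t\lambda_i),
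\]
where the $\lambda_i\in[0,1]$ are the eigenvalues of $L^{-1/2}L_SL^{-1/2}$. Hence $|T\cap S|$ is a Bernoulli sum. By Lemma~\ref{lmaWeights} and compactness, a limit of such distributions has this property and has $\PP(f\in T)=x_f$ for all $f$. Draw $T$ from that limit. Independently, put each edge $f$ into $B$ with probability $2/\ell-x_f$. This gives (a) and (b).

For a cut $Q$, the Bernoulli sum $\chi(Q)$ is never zero and has mean at least $2$. So one of its summands has mean $1$, and the means of the others add up to at least $1$. Thus $\PP(\chi(Q)=1)\leq1/\ee$. If $|(T\cup B)\cap Q|=1$ but $\chi(Q)\neq1$, then $T\cap Q$ is a single edge which also lies in $B$. This has probability at most $2/\ell$.
\end{proof}

\begin{lemma}\label{lmaCuts}
Let $G$ be $\kappa$-edge-connected with $\kappa>0$, let $j\geq1$ be an integer, and let $\lambda\geq3\log n$. Then
\[
\sum_{\text{cuts }Q:\ |Q|\geq j\kappa}\ee^{-\lambda|Q|/\kappa}\leq2n^{2j+2}\ee^{-\lambda j}.
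\]
\end{lemma}

\begin{proof}
Karger and Stein~\cite{KS} showed that, for each integer $i\geq1$, at most $n^{2i}$ cuts have at most $i\kappa$ edges. So the sum is at most $\sum_{i\geq j}n^{2i+2}\ee^{-\lambda i}$, a geometric series with ratio at most $1/2$.
\end{proof}

\section{Proof of Theorem~\ref{thmPack}}

Put $\alpha=5+2/\ee$ and fix $0<\varepsilon<1/4$. We first construct one random subgraph, which takes about $\alpha$ edges from a minimum cut on average. We then remove such subgraphs one at a time.

\subsection{Constructing One Subgraph}

\begin{claim}\label{clmOne}
There are $M$ and $C_0$, depending only on $\varepsilon$, with the following property. If $G$ is $\kappa$-edge-connected and $\kappa\geq C_0\log n$, then $G$ has a random $4$-edge-connected spanning subgraph $H$ such that every cut $Q$, with $\beta=|Q|/\kappa$, satisfies
\[
\E|H\cap Q|\leq(\alpha+\varepsilon)\beta\qquad\text{and}\qquad\E\,\ee^{|H\cap Q|}\leq\ee^{M\beta}.
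\]
\end{claim}

\begin{proof}
Let $\eta<1/10$ be small in terms of $\varepsilon$, and put $\rho=(1+\eta)/(1-\eta)$. Choose an integer $N\geq1/\eta$ such that $\zeta=2\ee^{-\eta^2N/3}$ satisfies $2N\zeta\leq\eta$.

Assign each edge independently and uniformly to one of $N+3$ spanning subgraphs $G_1,\ldots,G_{N+3}$. If $C_0$ is large, then by \eqref{eqChernoff} and Lemma~\ref{lmaCuts} there is an outcome with
\[
(1-\eta)\frac{|Q|}{N+3}\leq|G_i\cap Q|\leq(1+\eta)\frac{|Q|}{N+3}
\]
for all $i$ and all cuts $Q$. Fix this outcome. Each $G_i$ is $\ell$-edge-connected for $\ell=\lceil(1-\eta)\kappa/(N+3)\rceil$, and we may assume $2/\ell\leq\eta$. Moreover,
\begin{equation}\label{eqShare}
\frac2\ell\,|G_i\cap Q|\leq2\rho\beta.
\end{equation}
Apply Lemma~\ref{lmaTree} independently in each $G_i$ to obtain $T_i$, $B_i$ and $\chi_i$. Put $Y_i=T_i\cup B_i$, and extend $\chi_i$ by zero outside $G_i$. We start with $Y_1\cup Y_2$ and add edges in two steps.

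\medskip\noindent\textit{Step 1: reaching connectivity three.}
There is a bijection $\pi:T_1\to T_3$ with $\pi(f)\in Q(T_1,f)$ for all $f$. Indeed, deleting $j$ edges from $T_1$ leaves $j+1$ components. At least $j$ edges of $T_3$ join different components, and each lies in the fundamental cut of a deleted edge. So Hall's theorem applies. Choose $\pi$ as a function of $T_1$ and $T_3$, and put
\[
F=\{\pi(f):f\in T_1,\ |Y_2\cap Q(T_1,f)|=1\}.
\]
A cut with at most two edges of $Y_1\cup Y_2$ has exactly one edge of each. It is therefore a fundamental cut of $T_1$, and it meets $F$. Hence $H_0=Y_1\cup Y_2\cup F$ is $3$-edge-connected. Since $Y_2$ is independent of $(T_1,T_3)$, Lemma~\ref{lmaTree} shows that each edge of $G_3$ lies in $F$ with probability at most $(2/\ell)(1/\ee+\eta)$.

\medskip\noindent\textit{Step 2: correcting parity.}
Put $\chi=\chi_4+\cdots+\chi_{N+3}$ and $\nu=2(1-2\eta)N$. For $i\geq4$, call an edge $f\in T_i$ \textit{weak} if $\chi(Q(T_i,f))<\nu$. Define
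\[
y(f)=\frac{\chi(f)}{\nu}+\mathbf 1[f\text{ is weak}].
\]
Every cut $Q$ has $y(Q)\geq1$. This is clear if $\chi(Q)\geq\nu$. Otherwise $\chi(Q)<2N$, so one of $T_4,\ldots,T_{N+3}$ has exactly one edge in $Q$, and that edge is weak.

Let $O$ be the set of vertices of odd degree in $H_0$. An \textit{$O$-join} is an edge set whose vertices of odd degree are exactly those of $O$. By the theorem of Edmonds and Johnson~\cite{EJ}, a nonnegative vector with value at least $1$ on every cut dominates a convex combination of $O$-joins. So, given all previous choices, we can draw an $O$-join $J$ containing each edge $f$ with probability at most $y(f)$. In particular $J\subseteq Y_4\cup\cdots\cup Y_{N+3}$, so $J$ is disjoint from $H_0$. All degrees in $H=H_0\cup J$ are even, hence so are all its cuts. Thus $H$ is $4$-edge-connected.

\medskip
It remains to estimate $|H\cap Q|$. Fix $i\geq4$, condition on $T_i$, and let $f\in T_i$. The other $N-1$ summands of $\chi$ contribute to $Q(T_i,f)$ a Bernoulli sum of mean $\mu\geq2(N-1)$. Since $(1-\eta)\mu\geq\nu$ and $\mu\geq N$, the edge $f$ is weak with probability at most $\zeta$, by \eqref{eqChernoff}. Therefore each edge of $G_i$ lies in $J$ with probability at most $(2/\ell)(1/\nu+\zeta)$. Adding the contributions of $Y_1\cup Y_2$, $F$ and $J$, and using \eqref{eqShare}, we get
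\[
\E|H\cap Q|\leq\rho\beta\left(4+2\Big(\frac1\ee+\eta\Big)+\frac1{1-2\eta}+\eta\right)\leq(\alpha+\varepsilon)\beta
\]
for small $\eta$. Finally, $|H\cap Q|\leq\sum_{i=1}^{N+3}\chi_i(Q)$, which is a Bernoulli sum of mean at most $2\rho(N+3)\beta$. By \eqref{eqChernoff} we may take $M=5(N+3)$.
\end{proof}

\subsection{Removing Many Subgraphs}

Let $G$ be $k$-edge-connected with $k\geq C\log n$. Put
\[
a=\alpha+2\varepsilon,\qquad t^*=\left\lfloor\frac{(1-2\varepsilon)k}{a}\right\rfloor,\qquad\kappa_t=(1-\varepsilon)k-at,\qquad\theta=\varepsilon^2\ee^{-2M}k.
\]
Then $\kappa_t\geq\varepsilon k$ for $t\leq t^*$. We take $C$ so large that
\begin{equation}\label{eqLarge}
\varepsilon k\geq C_0\log n,\qquad\theta-M\geq3\log n,\qquad2n^4\ee^{-\varepsilon\theta}\leq\frac1k,\qquad2n^6\ee^{2M-\theta}\leq\frac1k.
\end{equation}
For a spanning subgraph $R$, define
\[
\Phi_t(R)=\sum_{\text{cuts }Q\text{ of }G}\exp\left(\theta\Big(1-\frac{|R\cap Q|}{\kappa_t}\Big)\right).
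\]

\begin{claim}\label{clmMany}
For $0\leq t\leq t^*$, we can remove $t$ edge-disjoint $4$-edge-connected spanning subgraphs from $G$ so that the remainder $R$ has $\Phi_t(R)\leq(t+1)/k$.
\end{claim}

\begin{proof}
Lemma~\ref{lmaCuts} and \eqref{eqLarge} give $\Phi_0(G)\leq2n^4\ee^{\theta-\theta/(1-\varepsilon)}\leq1/k$. Now let $t<t^*$, and let $R$ be as in the claim. Every term of $\Phi_t(R)$ is at most $1$, so $R$ is $\kappa_t$-edge-connected. Draw $H\subseteq R$ by Claim~\ref{clmOne}.

Put $\lambda=\theta/\kappa_{t+1}$, so that $\lambda\leq\varepsilon\ee^{-2M}\leq1$. For a cut $Q$, let $\beta=|R\cap Q|/\kappa_t\geq1$ and $Z=|H\cap Q|$. The term of $Q$ in $\Phi_t(R)$ is $\ee^{\theta(1-\beta)}$. Since $\kappa_t=\kappa_{t+1}+a$, its term in $\Phi_{t+1}(R-H)$ is
\[
\ee^{\theta(1-\beta)}\,\ee^{\lambda(Z-a\beta)}.
\]
If $\beta<2$, we use $\ee^{\lambda Z}\leq1+\lambda Z+\lambda^2\ee^Z$ to obtain
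\[
\E\,\ee^{\lambda Z}\leq1+\lambda(\alpha+\varepsilon)\beta+\lambda^2\ee^{2M}\leq1+\lambda a\beta\leq\ee^{\lambda a\beta}.
\]
So these terms do not increase in expectation. If $\beta\geq2$, then $\E\,\ee^{\lambda Z}\leq\ee^{M\beta}$, and the new term has expectation at most $\ee^{\theta-(\theta-M)\beta}$. By Lemma~\ref{lmaCuts} applied to $R$, these expectations add up to at most $2n^6\ee^{2M-\theta}\leq1/k$. Hence some outcome $H$ has $\Phi_{t+1}(R-H)\leq\Phi_t(R)+1/k$.
\end{proof}

We have found $\lfloor(1-2\varepsilon)k/(\alpha+2\varepsilon)\rfloor$ subgraphs. Since $\varepsilon$ is arbitrarily small and $k\geq C\log2$ is large, Theorem~\ref{thmPack} follows.\qed

\section{Proof of Theorem~\ref{thmFrac}}

Replace each edge of $G$ by two opposite arcs, and discard the arcs leaving $r$. Give the arcs positive weights $\omega$, and let $\mu$ be the distribution of the $\omega$-random arborescence. Write $\mu(a)$ for the probability that it contains the arc $a$. We will show that, whatever the weights, the two directions of an edge can be coupled compatibly.

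\subsection{Coupling Opposite Arcs}

For a vertex set $U$ containing $r$, a \textit{$U$-forest} is a choice of one outgoing arc at each vertex outside $U$ that creates no directed cycle. Give each vertex other than $r$ an infinite stack of outgoing arcs, all drawn independently with probabilities proportional to $\omega$. To \textit{pop} a directed cycle formed by top arcs is to remove those arcs from their stacks.

Wilson~\cite{Wilson} proved the following. If we pop cycles disjoint from $U$ for as long as possible, then almost surely the process ends, and its result does not depend on the order of popping. The final top arcs outside $U$ form an $\omega$-random $U$-forest. We denote this forest by $F(U)$, using the same stacks for all $U$. For $u\in U$, let $K(U,u)$ be the set of vertices whose path in $F(U)$ ends at $u$, including $u$ itself.

\begin{claim}\label{clmMono}
If $r,u\in U\subseteq U'$, then $K(U',u)\subseteq K(U,u)$.
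\end{claim}

\begin{proof}
To compute $F(U)$, we may begin by popping cycles disjoint from $U'$ until we reach $F(U')$. The top arcs now lead from every vertex of $K(U',u)$ to $u$. No such vertex can lie on a cycle disjoint from $U$, so their stacks are never popped again.
\end{proof}

\begin{claim}\label{clmCouple}
Let $f=uv$ be an edge, with arcs $a$ from $u$ to $v$ and $a'$ from $v$ to $u$, and suppose that $\mu(a),\mu(a')>0$. There is a random pair $(A,A')$, always compatible at $f$, in which $A$ has distribution $\mu$ conditioned on containing $a$, and $A'$ has distribution $\mu$ conditioned on containing $a'$.
\end{claim}

\begin{proof}
An arborescence containing $a$ consists of the arc $a$, a path $\Gamma$ from $v$ to $r$ avoiding $u$, and an arbitrary $(V(\Gamma)\cup\{u\})$-forest. Weights are multiplicative, so given $\Gamma$ this forest is $\omega$-random. Draw $\Gamma$ from its distribution under $\mu$ conditioned on $a$, independently of the stacks, and put
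\[
A=\{a\}\cup\Gamma\cup F(V(\Gamma)\cup\{u\}).
\]
Then $A$ has the required distribution. Let $U=\{r,u,v\}$. Since $\Gamma$ contains $v$ and $r$, Claim~\ref{clmMono} gives
\[
\desc_A(u)=K(V(\Gamma)\cup\{u\},u)\subseteq K(U,u).
\]
Construct $A'$ in the same way with $u$ and $v$ exchanged, using the same stacks. Then $\desc_{A'}(v)\subseteq K(U,v)$. The sets $K(U,u)$ and $K(U,v)$ are disjoint.
\end{proof}

\subsection{Choosing the Weights}

Put $p_A=k\mu(A)$. For an edge $f$ as in Claim~\ref{clmCouple}, put
\[
q_{f,P}=k\min\{\mu(a),\mu(a')\}\cdot\PP(\{A,A'\}=P).
\]
For all other edges put $q_{f,P}=0$. Then (F1) holds, and (F2) follows from the distributions of $A$ and $A'$. If we give discarded arcs probability zero, the left side of (F3) equals
\[
k\mu(a)+k\mu(a')-k\min\{\mu(a),\mu(a')\}=k\max\{\mu(a),\mu(a')\}.
\]

At least $k$ arcs leave every nonempty vertex set not containing $r$. By Edmonds' theorem~\cite{Edmonds}, there are therefore $k$ arc-disjoint arborescences. Their average has all coordinates at most $1/k$. By Lemma~\ref{lmaWeights}, for every $\varepsilon>0$ we can choose $\omega$ so that $\mu(a)\leq(1+\varepsilon)/k$ for all arcs $a$. Then (F3) holds with $1+\varepsilon$ in place of $1$. All variables lie in $[0,k]$, so a limit point as $\varepsilon\to0$ is a fractional family of size $k$.\qed

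\section{Proof of Theorem~\ref{thmTime}}

In a digraph, let $d^-(X)$ and $d^+(X)$ count the arcs entering and leaving $X$. The digraph is \textit{$s$-arc-strong} if $d^-(X)\geq s$ for every nonempty proper vertex set $X$. We call such a set \textit{tight} if equality holds. We use two classical theorems.
\begin{itemize}
\item (Nash-Williams~\cite{NW60}) Every $2s$-edge-connected graph has an $s$-arc-strong orientation.
\item (Mader~\cite{Mader}) Let $b$ be a vertex of a loopless $s$-arc-strong digraph with $d^-(b)=d^+(b)$. The arcs entering $b$ can be paired with the arcs leaving $b$ so that deleting $b$, and replacing each pair $xb,by$ by a new arc $xy$, leaves an $s$-arc-strong digraph. New arcs may be loops.
\end{itemize}

By the first theorem, it suffices to prove the following statement.
\begin{quote}
\textit{The underlying graph of an $s$-arc-strong digraph $D$ with root $r$ has an $s$-timetable in which no arc leaving $r$ is a high edge.}
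\end{quote}
This is trivial for one vertex. Let $D$ be a counterexample with as few vertices as possible and, subject to that, as few arcs as possible. Then $D$ has no loops. Fix an arc $a$ from $r$ to a vertex $b$. Reversing arcs not incident with $r$ does not affect the conclusion. So we may assume that $d^-(b)$ is minimum among all $s$-arc-strong digraphs obtained by such reversals.

\begin{claim}\label{clmBalance}
We have $d^-(b)\leq d^+(b)$.
\end{claim}

\begin{proof}
Suppose not. Consider the nonempty sets $W\subseteq V(D)-b$ with $d^+(W)=s$. If two of them intersect, their union is another such set, by submodularity of $d^+$. So the maximal ones are disjoint. Each has $d^-(W)-d^+(W)\geq0$, and these differences sum to zero over any partition of $V(D)$. As $d^-(b)>d^+(b)$, the sets $W$ do not cover $V(D)-b$. Taking complements, we find a vertex $b'\neq b$ lying in every tight set that contains $b$.

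By minimality, $D-a$ is not $s$-arc-strong, so some tight set $X$ contains $b$ but not $r$. Let $X'$ consist of the vertices of $X$ with a directed path to $b$ inside $X$. Every arc entering $X'$ enters $X$. Hence $X'$ is tight, and $b'\in X'$. Reverse a directed path from $b'$ to $b$ inside $X$. This lowers the in-degree only of sets containing $b$ but not $b'$, and lowers it by one. None of these sets is tight, so the digraph stays $s$-arc-strong. This contradicts the choice of $d^-(b)$.
\end{proof}

Add $d^+(b)-d^-(b)$ auxiliary arcs from $r$ to $b$, and apply Mader's theorem at $b$. The resulting digraph $D'$ has fewer vertices, so it has a timetable of the required kind. It has $d^+(b)\geq s$ new arcs, each made of two \textit{halves} incident with $b$.

By (T1)--(T3), an edge is high for at most one vertex, is low for at most one vertex, and is not both for the same vertex. So we can name the ends of each new arc $f$ as $x_f$ and $y_f$ in such a way that $f$ can be high only for $x_f$ and low only for $y_f$. If $f$ is neither high nor low, let $x_f$ be its tail end. Let $f^x$ and $f^y$ be the halves at these two ends. A new arc leaving $r$ is not high, so its tail is $x_f$. It follows that every arc from $r$ to $b$, auxiliary or not, is a half $f^x$ with $x_f=r$.

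We now build a timetable for $D$. If a new arc $f$ is a high edge of $x_f$, let $f^x$ take over that role. If $f$ is the low edge of $y_f$, let $f^y$ take over that role. Put $\tau(f^y)=\tau(f)$ and $\tau(f^x)=\tau(f)-\delta$, where $\delta>0$ is small enough to preserve all strict inequalities of the old timetable. After adding a constant, we may assume that all times are positive. The arcs from $r$ to $b$ are so far unused. Delete the auxiliary ones, and put $e_0(b)=a$ and $\tau(a)=-1$.

It remains to choose the high edges of $b$. We choose distinct new arcs $f_1,\ldots,f_s$ as below, treating the colors in Case 1 first, and put $e_i(b)=f_i^y$.
\begin{itemize}
\item Case 1: some new arc is a high edge of color $i$ in $D'$. Let $f_i$ be such an arc with the largest time. Every high edge of color $i$ leading to $b$ now has time less than $\tau(f_i^y)$. Condition (T3) holds for $e_i(b)$ because it held for $f_i$.
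\item Case 2: no new arc is a high edge of color $i$. Let $f_i$ be any new arc not yet chosen, and write $y=y_{f_i}$. If $f_i$ was the low edge of $y$, then $\tau(f_i^y)<\tau(e_i(y))$ by (T2). Otherwise $f_i^y$ has no other role, and we reset its time to $0$. Either way, (T3) holds for $e_i(b)$.
\end{itemize}

The edge $e_0(b)$ ends at $r$ and is earlier than every other edge. This gives (T2) at $b$, and (T3) for the low edges leading to $b$. The high edges of $b$ are distinct halves $f^y$, while the only halves that are high for other vertices have the form $f^x$. So (T1) holds. No arc leaving $r$ has become a high edge. Thus $D$ is not a counterexample, and Theorem~\ref{thmTime} follows.\qed

\section{Summary of Results}

Edge-independent families with a common root that lie in edge-disjoint spanning subgraphs together form an edge-independent family. We use this observation twice.

\begin{proof}[Proof of Theorem~\ref{thmLog}]
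Hoyer and Thomas~\cite[Theorem~1]{HT} proved that a $4$-edge-connected graph has four edge-independent spanning trees at every root. Apply this to each subgraph given by Theorem~\ref{thmPack}. Since $4/(5+2/\ee)=0.6973\ldots$, a small enough $\varepsilon$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAsym}]
Fix $n$ vertices and a root. Consider the pairs $(w,k)$, where $w$ is a nonnegative real weighting of the pairs of vertices, $k\geq0$ is real, and every cut has weight at least $k$. They form a rational polyhedral cone, generated by finitely many integer vectors $(w_j,k_j)$. Regard $w_j$ as a multigraph. By Theorem~\ref{thmFrac} and Lemma~\ref{lmaFrac}, we can scale the generators so that each $w_j$ has $k_j$ edge-independent spanning trees. (There is nothing to prove when $k_j=0$.)

Let $w$ record the edge multiplicities of $G$. By Carath\'eodory's theorem, $(w,k)=\sum_j\lambda_j(w_j,k_j)$, where $\lambda_j\geq0$ and the generators with $\lambda_j>0$ are linearly independent. By Cramer's rule, there is a positive integer $m_n$, depending only on the list of generators, for which all $m_n\lambda_j$ are integers. Then $m_nG$ is an edge-disjoint union of $m_n\lambda_j$ copies of each $w_j$, which proves (i). Also, $G$ contains an edge-disjoint union of $\lfloor\lambda_j\rfloor$ copies of each $w_j$. This proves (ii) with $c_n=\sum_jk_j$.
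\end{proof}

Theorem~\ref{thmPlus} follows from Theorem~\ref{thmTime} and Lemma~\ref{lmaTime} with $s=\lfloor k/2\rfloor$. The three bounds combine as follows.

\begin{corollary}
Let $G$ have $n$ vertices and edge-connectivity exactly $k\geq2$, and let $r\in V(G)$. The largest number $t$ of edge-independent spanning trees of $G$ rooted at $r$ satisfies
\[
\max\big\{\lfloor k/2\rfloor+1,\ \ 0.697k-C\log n,\ \ k-c_n\big\}\leq t\leq k.
\]
\end{corollary}

The conjectured equality $t=k$ remains open for $k\geq6$, although Theorem~\ref{thmFrac} shows that it has no fractional obstruction. We also do not know how to remove the term $C\log n$. Doing so in Theorem~\ref{thmPack} would split every $k$-edge-connected graph, for large $k$, into two $0.34k$-edge-connected spanning subgraphs. That would improve the bound $k/3-o(k)$ which Klein, Olver and Yeoh~\cite{KOY} derive from the recent manuscript on thin trees~\cite{OpenAI}.

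\begin{thebibliography}{99}\small
\bibitem{AL} A. Ali and O. Lee, Five edge-independent spanning trees, \textit{Procedia Comput. Sci.} 223 (2023).
\bibitem{AGMOS} A. Asadpour, M. X. Goemans, A. M\k{a}dry, S. Oveis Gharan and A. Saberi, An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem, \textit{Oper. Res.} 65 (2017).
\bibitem{CM} J. Cheriyan and S. N. Maheshwari, Finding nonseparating induced cycles and independent spanning trees in 3-connected graphs, \textit{J. Algorithms} 9 (1988).
\bibitem{CLY} S. Curran, O. Lee and X. Yu, Finding four independent trees, \textit{SIAM J. Comput.} 35 (2006).
\bibitem{DFKPY} N. Dragani\'c, K. Frankston, M. Krivelevich, A. Pokrovskiy and L. Yepremyan, On independent spanning trees in random and pseudorandom graphs, arXiv:2509.26401.
\bibitem{Edmonds} J. Edmonds, Edge-disjoint branchings, in \textit{Combinatorial Algorithms}, Algorithmics Press, 1973.
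\bibitem{EJ} J. Edmonds and E. L. Johnson, Matching, Euler tours and the Chinese postman, \textit{Math. Programming} 5 (1973).
\bibitem{GR} A. Gopalan and S. Ramasubramanian, On constructing three edge independent spanning trees, manuscript, 2011.
\bibitem{HT} A. Hoyer and R. Thomas, Four edge-independent spanning trees, \textit{SIAM J. Discrete Math.} 32 (2018); arXiv:1705.01199.
\bibitem{IR} A. Itai and M. Rodeh, The multi-tree approach to reliability in distributed networks, \textit{Inform. and Comput.} 79 (1988).
\bibitem{KS} D. R. Karger and C. Stein, A new approach to the minimum cut problem, \textit{J. ACM} 43 (1996).
\bibitem{KKOZ} A. R. Karlin, N. Klein, S. Oveis Gharan and X. Zhang, An improved approximation algorithm for the minimum $k$-edge connected multi-subgraph problem, \textit{Proc. STOC}, 2022.
\bibitem{KOY} N. Klein, N. Olver and Z. S. Yeoh, Removing spanning trees better than Nash-Williams, arXiv:2612.02321.
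\bibitem{Mader} W. Mader, Konstruktion aller $n$-fach kantenzusammenh\"angenden Digraphen, \textit{European J. Combin.} 3 (1982).
\bibitem{NW60} C. St. J. A. Nash-Williams, On orientations, connectivity and odd-vertex-pairings in finite graphs, \textit{Canad. J. Math.} 12 (1960).
\bibitem{NW61} C. St. J. A. Nash-Williams, Edge-disjoint spanning trees of finite graphs, \textit{J. London Math. Soc.} 36 (1961).
\bibitem{OpenAI} OpenAI, The strong thin tree conjecture, preprint, September 2026, github.com/openai/math.
\bibitem{SS} L. Schlipf and J. M. Schmidt, Edge-orders, arXiv:1607.04431.
\bibitem{Tutte} W. T. Tutte, On the problem of decomposing a graph into $n$ connected factors, \textit{J. London Math. Soc.} 36 (1961).
\bibitem{Wilson} D. B. Wilson, Generating random spanning trees more quickly than the cover time, \textit{Proc. STOC}, 1996.
\bibitem{Wolsey} L. A. Wolsey, Heuristic analysis, linear programming and branch and bound, \textit{Math. Programming Stud.} 13 (1980).
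\bibitem{ZI} A. Zehavi and A. Itai, Three tree-paths, \textit{J. Graph Theory} 13 (1989).
\end{thebibliography}

\end{document}
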